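\documentclass[12pt]{amsart}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\begin{document}
\title[Smash-nilpotence without motives]{Smash-nilpotence on abelian
$3$-folds, without motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We give an elementary proof that numerically trivial
cycles on an abelian variety of dimension at most $3$ are smash-nilpotent.
\end{abstract}
\subjclass[2020]{14C15, 14K05.}
\maketitle

\section*{Introduction}
Cycles in this note have rational coefficients. A cycle $z$ on a smooth
projective variety $X$ is called \emph{smash-nilpotent} when one of its
powers $z^{\times N}=z\times\dots\times z$ vanishes in the Chow ring of
$X^N$. Voevodsky's conjecture \cite[Conj. 4.2]{voe} predicts that all
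numerically trivial cycles have this property. We give a short proof of
the following case.

\begin{thm}\label{main} On an abelian variety of dimension $\le 3$ over
any field, every numerically trivial cycle is smash-nilpotent. In
particular, so is every homologically trivial cycle.
\end{thm}

The homological statement is the theorem of Kahn and Sebastian \cite{ks}.
Their proof uses Beauville's Fourier-theoretic results \cite{beauville},
the Deninger--Murre decomposition, Shermenev's theorem, and Kimura's
theorems on tensor products and morphisms of finite-dimensional motives
\cite[Prop. 5.10 and 6.1]{kimura}. Sebastian \cite{seb} built on it to
treat numerically trivial $1$-cycles on all abelian varieties. His
argument was simplified by Ouriachi and Kahn \cite{kahn}, who rely on
Kimura's theorems and on the finite-dimensionality of the motive of a
curve. According to \cite{kahn}, the case of $3$-folds was also obtained
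by O'Sullivan in a letter of 2002, which we have not seen.

We keep the plan of \cite{ks}, which is to reduce to skew cycles, but
prove both steps directly. Skew cycles are handled by the pigeonhole
principle (\S\ref{s2}), and the reduction to them is the divisibility of
$a^3+b^3$ by $a+b$ (\S\ref{s3}). No motives, Fourier transform or
representation theory are needed. Besides basic intersection theory we use
three facts, valid over an algebraically closed field, on which the
published proofs also depend.

\begin{enumerate}
\item[(A)] Algebraically trivial cycles are smash-nilpotent (Voevodsky
\cite[\S 3]{voe}, Voisin \cite[Lemma 2.3]{voisin}).
\item[(B)] Numerically trivial cycles of dimension $0$ or of codimension
$\le 1$ are algebraically trivial (for divisors, Matsusaka \cite{mats}).
\item[(C)] Let $\theta$ be a symmetric divisor class on an abelian variety
$A$ of dimension $g$. By the theorem of the cube, $f\mapsto f^*\theta$ is
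a quadratic form on the group of homomorphisms from a given abelian
variety to $A$, and multiplication by $n\ne0$ on $A$ has degree $n^{2g}$
\cite[\S 6]{mumford}.
\end{enumerate}

\section{Endomorphisms, polynomially}\label{s1}

Passing to an algebraic closure preserves numerical triviality and is
injective on Chow groups with rational coefficients, by the projection
formula for finite extensions. So we take the ground field algebraically
closed. Write $R(X)$ for the commutative $\Q$-algebra of cycles on $X$
modulo \emph{algebraic} equivalence. By (A), a cycle $z$ is
smash-nilpotent as soon as $z^{\times N}=0$ in $R(X^N)$ for some $N$.

Fix an abelian variety $A$ of dimension $g\ge1$ and a symmetric ample
divisor class $\theta$ on it. By (B), we have $\theta^g=c[0]$ in $R(A)$,
with $c>0$. We write $\theta(f)$ for $f^*\theta$, and $\langle n\rangle$
for multiplication by $n$.

An integer $N\times N$ matrix $M=(m_{ij})$ defines an endomorphism of
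$A^N$. Its graph $\Gamma_M\subset A^N\times A^N$ is the fibre over $0$ of
the smooth morphism $(x,y)\mapsto y-Mx$. Therefore
\begin{equation}\label{graph}
[\Gamma_M]=c^{-N}\prod_{i=1}^N
\theta\Bigl(y_i-\sum_j m_{ij}x_j\Bigr)^g
\quad\text{in }R(A^N\times A^N),
\end{equation}
where the $x_j$ and $y_i$ are the projections to $A$.

A function of $M$ with values in a $\Q$-vector space is \emph{polynomial}
if it is a finite sum $\sum f_r(M)e_r$, with $f_r\in\Q[m_{ij}]$ and fixed
vectors $e_r$.

\begin{lemma}\label{poly} Let $\alpha\in R(A^N)$. Then $M^*\alpha$ and
$M_*\alpha$ are polynomial functions of $M$. If $\det M\neq0$, then
$M_*M^*\alpha=(\det M)^{2g}\alpha$.
\end{lemma}

\begin{proof} By \eqref{graph} and (C), $[\Gamma_M]$ is polynomial in $M$,
and both $M^*\alpha$ and $M_*\alpha$ depend linearly on this class. If
$\det M\ne0$, then $M$ is an isogeny of degree $(\det M)^{2g}$: this
follows from (C) for diagonal $M$, and from the Smith normal form in
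general. Now apply the projection formula.
\end{proof}

\section{Powers of skew cycles}\label{s2}

As in \cite{ks}, call $z$ \emph{skew} if $\langle-1\rangle^*z=-z$. The
basic example is the Ceresa cycle of a curve in its Jacobian.

\begin{prop}\label{skew} If $z\in R(A)$ is skew and $N>2^{2g-1}$, then
$z^{\times N}=0$ in $R(A^N)$.
\end{prop}

We shall deduce this from a property of the $N\times N$ determinant. Say
that $f\in\Q[m_{ij}]$ is \emph{admissible} if it is invariant under
permutations of the rows of $M$, and changes sign when any one row does.

\begin{lemma}\label{det} If $d\ge1$ and $N>2^{d-1}$, then $D=(\det M)^d$
is not in the ideal generated by the admissible polynomials.
\end{lemma}

\begin{proof} Let $f(\partial)$ denote the operator obtained from $f$ by
substituting $\partial/\partial m_{ij}$ for $m_{ij}$. The $f$ such that
$f(\partial)D=0$ form an ideal. It does not contain $D$: writing
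$D=\sum a_\mu m^\mu$ in multi-index notation, we have
$D(\partial)D=\sum\mu!\,a_\mu^2>0$. So it suffices to prove that
$f(\partial)D=0$ for $f$ admissible.

Let $H$ be a second matrix of variables, with rows $h_1,\dots,h_N$. Then
\[f(\partial)D=L\bigl(D(M+H)\bigr),\quad\text{where }
L(G)=\bigl(f(\partial_H)G\bigr)\big|_{H=0}.\]
As $f$ is odd in each row, $L$ kills any $G$ which is even in some $h_i$.
As $f$ is symmetric in the rows, $L$ kills any $G$ which changes sign when
some two rows $h_i,h_j$ are exchanged.

By multilinearity $\det(M+H)=\sum_S\delta_S$, where $S$ runs through the
subsets of $\{1,\dots,N\}$ and $\delta_S$ is the determinant of $M$ with
its $i$-th row replaced by $h_i$ for each $i\in S$. Thus $D(M+H)$ is a sum
of products $G=\delta_{S_1}\cdots\delta_{S_d}$. Given such a product, let
\[T_i=\{t\mid i\in S_t\}\subseteq\{1,\dots,d\}\]
be the set of factors in which $h_i$ occurs. If some $|T_i|$ is even, then
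$G$ is even in $h_i$. Otherwise $T_i=T_j$ for some $i\ne j$, since
$\{1,\dots,d\}$ has only $2^{d-1}$ subsets of odd size. Exchanging $h_i$
and $h_j$ then changes the sign of these $|T_i|$ factors and fixes the
others, so it changes the sign of $G$. In both cases $L(G)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{skew}] By Lemma \ref{poly} we may
write
\[M^*(z^{\times N})=\prod_{i=1}^N\Bigl(\sum_j m_{ij}x_j\Bigr)^*z
=\sum_r f_r(M)\,e_r\]
with linearly independent $e_r\in R(A^N)$. The product is symmetric in the
rows of $M$, and it is odd in each row because $z$ is skew. Hence every
$f_r$ is admissible. Applying $M_*$ gives, for $\det M\neq 0$,
\[(\det M)^{2g}\,z^{\times N}=\sum_r f_r(M)\,M_*e_r.\]
If $z^{\times N}\ne0$, choose a linear form $\lambda$ on $R(A^N)$ with
$\lambda(z^{\times N})=1$. Then
\[(\det M)^{2g}=\sum_r f_r(M)\,\lambda(M_*e_r).\]
Each $\lambda(M_*e_r)$ is polynomial in $M$ by Lemma \ref{poly}, and the
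nonsingular integer matrices are Zariski dense. So this is an identity in
$\Q[m_{ij}]$, which contradicts Lemma \ref{det}.
\end{proof}

\begin{rk} The operator $D(\partial)$ is a power of Cayley's
$\Omega$-operator, and testing ideal membership by differentiation is the
classical method of apolarity; see \cite{shafiei} for the annihilator of
$\det$ itself. The properties in Lemma \ref{poly} are known: Moonen
\cite{moonen} obtains polynomiality from the structure of the motive of an
abelian scheme, and combines it with the degree formula to restrict the
representations occurring in Chow groups. The count of odd subsets plays
the role of the sum of the odd Betti numbers in \cite{kimura,ks}.
\end{rk}

\section{The $3$-dimensional case}\label{s3}

For $g\le2$, Theorem \ref{main} follows from (A) and (B). For $g=3$, it
follows from (A), Proposition \ref{skew} and

\begin{prop}\label{three} If $g=3$, every numerically trivial
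$z\in R(A)$ is skew.
\end{prop}

\begin{proof} By (B), $z$ is the class of a $1$-cycle. On $A\times A$, put
$a=\theta(y-x)$ and $b=\theta(y+x)$. By (C) we have
$a+b=2\theta(x)+2\theta(y)$. So \eqref{graph}, for $N=1$ and $M=\pm1$,
gives
\begin{equation}\label{diag}
c\bigl([\Gamma_1]+[\Gamma_{-1}]\bigr)=a^3+b^3
=\bigl(\theta(x)+\theta(y)\bigr)\cdot\gamma,
\end{equation}
where $\gamma=2(a^2-ab+b^2)$. Let these correspondences act on $z$. By the
projection formula,
\[c\bigl(z+\langle-1\rangle^*z\bigr)
=\gamma_*(\theta\cdot z)+\theta\cdot\gamma_*z.\]
Here $\theta\cdot z$ is a $0$-cycle and, as $\gamma$ has codimension $2$,
$\gamma_*z$ is a divisor class. Both are numerically trivial since $z$ is.
By (B), both vanish in $R(A)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rk} For homologically trivial cycles, Proposition \ref{three} is
what \cite{ks} takes from \cite[Prop. 6]{beauville}. Formula \eqref{diag}
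may be viewed as an explicit decomposition of the diagonal of $A/\pm1$, in
the manner of Bloch and Srinivas \cite{BS}. Expressions for the diagonal
of $A$ in terms of divisors are well known, cf. \cite{kunn}.
\end{rk}

\begin{rk} The method also gives the explicit exponents of
\cite[Rem. 2]{ks}. Algebraic equivalence entered the proof of Proposition
\ref{skew} only through the relation $\theta^g=c[0]$, which is known to
hold in the Chow ring. Here is a proof. For a point $p$, the cycle
$u=[p]-[0]$ is nilpotent for the Pontryagin product by (A). So
$[np]=([0]+u)^{*n}$ is polynomial in $n\ge0$, and hence so is
$\langle n\rangle_*\theta^g$. For $n>0$ the latter equals $\theta^g$,
because $\langle n\rangle^*\theta^g=n^{2g}\theta^g$; for $n=0$ it equals
$c[0]$.

Thus Proposition \ref{skew} is also true with the Chow ring in place of
$R$. Suppose moreover that $\langle n\rangle^*z=n^sz$ for all $n\in\Z$,
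with $s$ odd. Then the $f_r$ are homogeneous of degree $s$ in each row, so
in the proof of Lemma \ref{det} we have $L(G)=0$ unless all $|T_i|$ equal
$s$. It is therefore enough to take $N>\binom{2g}{s}$, which gives $N=21$
for $g=s=3$.
\end{rk}

\end{document}
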